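\documentclass[11pt]{article}

\usepackage[a4paper,margin=1.2in]{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newcommand\CC{\mathbb{C}}
\newcommand\PP{\mathbb{P}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\OO{\mathcal{O}}
\newcommand\Pic{\operatorname{Pic}}
\newcommand\ord{\operatorname{ord}}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\huge Calabi--Yau flops of every length\\ via K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We realise each of the six Katz--Morrison types of threefold flop on a simply connected projective Calabi--Yau threefold of Picard number $2$.
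The examples are double covers of weak Fano threefolds, each obtained by blowing up a rational curve of degree $9$ on a prime Fano threefold of genus $12$.
In particular, all six types also occur in Sarkisov links between smooth Fano threefolds.
We then prove a converse for the longest type: if a weak Fano threefold of Picard number $2$ with free anticanonical system has a flop of length $6$, then it is a blow-up of this kind.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The length of a flop}

Let $f : X \to \bar X$ be a flopping contraction of a smooth threefold, and suppose that the fibre over a point $p$ is supported on an irreducible curve $C$.
Koll\'ar's \textit{length} $\ell$ is the multiplicity of this fibre at the generic point of $C$ \cite[Lecture 16]{CKM}.
Katz--Morrison proved that $\ell \leq 6$, and that $\ell$ determines the Du Val singularity on a general hyperplane section through $p$ \cite{KaMo}.

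\begin{center}
\begin{tabular}{|c||c|c|c|c|c|c|}
\hline
$\ell$ & 1 & 2 & 3 & 4 & 5 & 6\\
\hline
section & $A_1$ & $D_4$ & $E_6$ & $E_7$ & $E_8$ & $E_8$\\
\hline
\end{tabular}
\end{center}

All six types exist as germs, since they can be cut out of simultaneous partial resolutions of Du Val singularities.
Curto--Morrison made this construction explicit in length $2$ \cite{CuMo}, and Karmazyn did so in all lengths \cite{Kar}.
For the finer classification of the germs we refer to Brown--Wemyss \cite{BW}.
These results are local, and they give no control over the canonical bundle or the Picard number of a projective threefold containing the germ.

\subsection{Flops on Calabi--Yau threefolds}

Birational Calabi--Yau threefolds are connected by flops \cite{Kol}, so one would like to know which of the six types can appear on them.
Lengths $1$ and $2$ are familiar.
For instance, Collinucci--Fazzi--Morrison--Valandro identify the length $2$ geometry with that of a well-known class of elliptic fibrations \cite{CFMV}.
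They also use the longer flops to build M-theory models with charges up to $6$.
Those models are non-compact, and are intended as local patches of compact Calabi--Yau threefolds.
On the compact side, the flops of general complete intersections in products of projective spaces are described in \cite{BCLR}.
We know of no earlier projective Calabi--Yau threefold shown to have a flop of length $5$ or $6$.

A projective threefold with a projective flopping contraction has Picard number at least $2$.
The strongest form of the existence problem therefore asks for examples of Picard number exactly $2$.

\subsection{Sarkisov links}

The same problem arises for Fano threefolds.
A weak Fano threefold $Y$ of Picard number $2$ whose anticanonical morphism is small has a flop $Y \dashrightarrow Y^+$.
Together with the Mori contractions of $Y$ and $Y^+$, this forms a Sarkisov link.
The numerical possibilities are listed in \cite{JPR,CuMa}.
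Many were constructed by Blanc--Lamy \cite{BL} and Arap--Cutrone--Marshburn \cite{ACM}, who obtain $Y$ by blowing up a curve found on a K3 section of a Fano threefold.
The numerical type of a link does not determine the lengths of its flopping curves, because these can jump under specialisation.

\subsection{Results and structure}

We solve both existence problems with one construction.
Write $V_{22}$ for the class of smooth prime Fano threefolds of genus $12$.

\begin{thm}[=\ref{thm:weak-fano}]
For each $1 \leq \ell \leq 6$ there is a smooth rational curve of degree $9$ on a $V_{22}$ whose blow-up is weak Fano, has small anticanonical morphism, and contains a flopping curve of length $\ell$.
Its flop defines a Sarkisov link from the $V_{22}$ to itself.
\end{thm}

Passing to a double cover gives the Calabi--Yau examples.

\begin{thm}[=\ref{thm:cy}]
For each $1 \leq \ell \leq 6$ there is a simply connected projective Calabi--Yau threefold with $(h^{1,1},h^{2,1}) = (2,24)$ which has an extremal flopping contraction with a curve of length $\ell$.
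\end{thm}

As in \cite{ACM,BL}, the curve is found on a K3 surface.
We choose the Picard lattice of this surface to contain the marked Dynkin diagram of the desired flop.
For $\ell \geq 2$ its projective model is then singular, and the main work is to put this model inside a \textit{smooth} Fano threefold.
Mukai's extension theorem, as proved in \cite{BKM}, concerns K3 surfaces of Picard number $1$; see \cite{KLPZ} for recent work on Du Val sections.
In Section \ref{sec:k3} we instead embed the surface in a smooth quadric, and carry it across a classical link in the form given by Kuznetsov--Prokhorov \cite{KP}.
The two theorems are deduced in Section \ref{sec:flops}.

In Section \ref{sec:unique} we show that length $6$ forces this choice of Fano threefold and curve.

\begin{thm}[=\ref{thm:unique}]
Let $Y$ be a weak Fano threefold of Picard number $2$ with free anticanonical system and small anticanonical morphism.
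If $Y$ contains a flopping curve of length $6$, then $Y$ is the blow-up of a $V_{22}$ along a smooth rational curve of degree $9$.
\end{thm}

Freeness is the usual standing hypothesis in this classification \cite{ACM}.
We do not know whether there is a similar uniqueness statement for Calabi--Yau threefolds of Picard number $2$.
It would also be interesting to find which analytic isomorphism classes of flops of a given length occur in our examples.

\subsection*{Conventions}

The ground field is $\CC$.
Fano, weak Fano and Calabi--Yau threefolds are smooth and projective, with $-K$ respectively ample, nef and big, or trivial.
A flopping contraction is a projective birational morphism onto a normal variety which contracts finitely many curves, all of them $K$-trivial, and nothing else.
A `flopping curve of length $\ell$' is always the whole support of a fibre.
We use the same letter for a divisor class and for its pullbacks and restrictions.

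Root lattices are negative definite.
The simple roots $\alpha_1,\dots,\alpha_8$ of $E_8$ are numbered as in Bourbaki, so the highest root is
\[
2\alpha_1 + 3\alpha_2 + 4\alpha_3 + 6\alpha_4 + 5\alpha_5 + 4\alpha_6 + 3\alpha_7 + 2\alpha_8 .
\]
The dual basis $\varpi_i \in E_8$ is defined by $\varpi_i \cdot \alpha_k = \delta_{ik}$.
From the inverse Cartan matrix,
\begin{equation}\label{eq:weights}
\begin{gathered}
\varpi_1^2 = -4, \qquad \varpi_4^2 = -30, \qquad \varpi_5^2 = -20, \qquad \varpi_8^2 = -2, \\
\varpi_1 \cdot \varpi_4 = -10, \qquad \varpi_4 \cdot \varpi_8 = -6 .
\end{gathered}
\end{equation}

\section{Preliminaries}

\subsection{Length and Du Val sections}

The length can be read from any Du Val section, whether or not it is general.
This is standard, and goes back to \cite{Reid}.

\begin{lemma}\label{lemma:length}
Let $f : Y \to \bar Y$ be a flopping contraction of a smooth threefold whose fibre over $p$ is supported on an irreducible curve $C$.
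Let $\bar S \subset \bar Y$ be a Cartier divisor through $p$ with Du Val singularities, and put $S = f^{-1}(\bar S)$.
Then the minimal resolution $T \to \bar S$ factors through $S$, so $C$ marks a node of the Dynkin diagram of $p \in \bar S$.
The length of $C$ is the coefficient of this node in the highest root.
\end{lemma}
\begin{proof}
By inversion of adjunction $(\bar Y,\bar S)$ is plt near $\bar S$.
Since $f$ is small, $(Y,S)$ is plt, and hence $S$ is normal \cite[5.50, 5.51]{KM}.
By adjunction $S \to \bar S$ is crepant, which gives the factorisation.
A local equation of $\bar S$ lies in $\mathfrak{m}_p$, so $Y \to \bar Y$ and $S \to \bar S$ have the same scheme-theoretic fibre over $p$.
The map $T \to S$ is an isomorphism at the generic point of $C$.
Finally, $\mathfrak{m}_p\OO_T$ is the ideal of the fundamental cycle \cite{Artin}, which is the highest root.
\end{proof}

We will twice use the following observation.

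\begin{remark}\label{remark:blowup}
Let $Z$ be a smooth threefold, $S \in |{-K_Z}|$ a normal surface, and $\Gamma$ a smooth curve in the smooth locus of $S$.
Let $Z'$ be the blow-up of $\Gamma$, with exceptional divisor $E$.
Since $\Gamma$ is a Cartier divisor on $S$, the strict transform of $S$ is isomorphic to $S$.
It is an anticanonical divisor of $Z'$, and on it we have $E|_S = \Gamma$ and $-K_{Z'}|_S = -K_Z|_S - \Gamma$.
\end{remark}

\subsection{Linear systems on K3 surfaces}

Let $T$ be a smooth projective K3 surface.
Every irreducible curve on $T$ has square at least $-2$, and those of square $-2$ are smooth and rational.
If $D^2 \geq -2$ and $D$ has positive degree against a nef class, then $h^0(D) \geq 2 + D^2/2$ by Riemann--Roch.
We also need the following results of Saint-Donat.

\begin{thm}[\cite{SD}]\label{thm:sd}
Let $M$ be a nef and big class on $T$.
\begin{enumerate}[(i)]
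\item If no class $D$ has $D^2 = 0$ and $M \cdot D = 1$, then $|M|$ is free.
\item Suppose that $M^2 = 6$ and that no class $D$ has $D^2 = 0$ and $M \cdot D \in \{1,2\}$.
Then $|M|$ contracts exactly the curves orthogonal to $M$.
It embeds the resulting Du Val surface in $\PP^4$ as the complete intersection of a quadric and a cubic.
\end{enumerate}
\end{thm}

\subsection{Fano threefolds of genus 12}

A Fano threefold $V$ is \textit{prime of genus} $g$ if $\Pic V = \ZZ K_V$ and $(-K_V)^3 = 2g-2$.
Degrees of curves on $V$ are measured against $-K_V$.
When $g = 12$ we have $b_3(V) = 0$ \cite{IP}.
The next theorem reverses the double projection of a $V_{22}$ from a conic, which is due to Takeuchi.

\begin{thm}[{\cite[Theorems 2.2 and 2.6]{KP}}]\label{thm:kp}
Let $Q \subset \PP^4$ be a smooth quadric with hyperplane class $A$.
Let $\Theta \subset Q$ be a smooth rational sextic curve such that $H^0(\OO_{\PP^4}(2)) \to H^0(\OO_\Theta(2A))$ is surjective.
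Then there is a diagram
\[
\begin{tikzcd}
Q' \arrow[d] \arrow[rr,dashed,"\text{flop}"] && V' \arrow[d,"\tau"] \\
Q && V
\end{tikzcd}
\]
in which $Q'$ is the blow-up of $\Theta$, the threefold $V$ is a $V_{22}$, and $\tau$ is the blow-up of a smooth conic.
The exceptional divisor of $\tau$ is the strict transform of the unique member of $|2A - E_\Theta|$, where $E_\Theta \subset Q'$ is the exceptional divisor over $\Theta$.
\end{thm}

\section{Du Val sections of Fano threefolds of genus 12}\label{sec:k3}

\subsection{The Picard lattice}

Fix $\ell$.
Choose a set $I$ of nodes of $E_8$ and a marked node $j \in I$ as follows.

\begin{center}
\begin{tabular}{|c||c|c|c|c|c|c|}
\hline
$\ell$ & 1 & 2 & 3 & 4 & 5 & 6\\
\hline
$I$ & $\{4\}$ & $\{2,\dots,5\}$ & $\{1,\dots,6\}$ & $\{1,\dots,7\}$ & $\{1,\dots,8\}$ & $\{1,\dots,8\}$\\
type & $A_1$ & $D_4$ & $E_6$ & $E_7$ & $E_8$ & $E_8$\\
$j$ & 4 & 4 & 4 & 4 & 5 & 4\\
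\hline
\end{tabular}
\end{center}

In each case $\alpha_j$ has coefficient $\ell$ in the highest root of the subdiagram $I$.

Let $\Lambda$ be the even lattice with basis $H, L, \kappa, \alpha_1,\dots,\alpha_8$, in which the $\alpha_i$ span $E_8$ and
\begin{gather*}
H^2 = 2, \qquad H \cdot L = 13, \qquad L^2 = 22, \\
\kappa^2 = -2, \qquad H \cdot \kappa = 0, \qquad L \cdot \kappa = 2, \\
H \cdot \alpha_i = \kappa \cdot \alpha_i = 0, \qquad L \cdot \alpha_i = \delta_{ij}.
\end{gather*}
There is an orthogonal decomposition
\begin{equation}\label{eq:decomposition}
L = \tfrac{13}{2}H + v - \kappa + \varpi_j, \qquad v^2 = -\tfrac{121}{2} - \varpi_j^2 \leq -\tfrac{61}{2},
\end{equation}
where $v$ is a rational vector orthogonal to $H$, $\kappa$ and $E_8$.
Thus $\Lambda$ has signature $(1,10)$.
We single out the classes
\[
\Gamma := L - H, \qquad A := L - 2\kappa, \qquad \Theta := 2A - \kappa ,
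\]
which satisfy
\begin{align*}
& \Gamma^2 = -2, && H \cdot \Gamma = 11, && L \cdot \Gamma = 9, && \Gamma \cdot \kappa = 2, \\
& A^2 = 6, && H \cdot A = 13, && A \cdot \Theta = 6, && A \cdot \kappa = 6, \\
& \Theta^2 = -2, && H \cdot \Theta = 26, && \Theta \cdot \kappa = 14.
\end{align*}
All three are positive on $\alpha_j$ and orthogonal to the other $\alpha_i$.
The class $L$ will be the polarisation of the $V_{22}$, and $\Gamma$ will be the curve that we blow up.
The classes $A$, $\Theta$ and $\kappa$ will be the hyperplane class, the sextic and the conic of Theorem \ref{thm:kp}.

Let $\Lambda_I \subset \Lambda$ be spanned by $H$, $L$, $\kappa$ and the $\alpha_i$ with $i \in I$.
The estimates for $\Lambda$ proved in Appendix \ref{app} apply in particular to $\Lambda_I$.
They are stated in terms of the sublattice
\[
\Lambda_0 := \ZZ H \oplus \ZZ\kappa \oplus E_8 .
\]

\begin{lemma}\label{lemma:k3}
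There is a projective K3 surface $T$ with $\Pic T = \Lambda_I$ on which $|H|$ is free, and on which the irreducible curves orthogonal to $H$ are exactly $\kappa$ and the $\alpha_i$ with $i \in I$.
\end{lemma}
\begin{proof}
Since $E_8$ is unimodular, $\Lambda = N \oplus E_8$ for an even lattice $N$ of rank $3$.
Let $U$ be the hyperbolic plane, and let $e_i,f_i$ be the standard basis of $U^{\oplus 3}$.
If $N$ has Gram matrix $(n_{ik})$, the vectors $e_i + \tfrac12 n_{ii}f_i + \sum_{k<i} n_{ik}f_k$ embed it primitively in $U^{\oplus 3}$.
Hence $\Lambda$, and so also $\Lambda_I$, is a primitive sublattice of the K3 lattice.
Surjectivity of the period map \cite{Huy} gives a K3 surface with Picard lattice $\Lambda_I$, and it is projective because $H^2 > 0$.

By Lemma \ref{lemma:small-degree}, the roots of $\Lambda_I$ orthogonal to $H$ lie in the span of $\kappa$ and the $\alpha_i$ with $i \in I$.
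Let $\rho$ be the rational vector in this span which has product $1$ with each of these generators.
The walls defined by roots are locally finite in the positive cone.
So for all small $\varepsilon > 0$ the classes $H + \varepsilon\rho$ lie in a single open chamber.
After changing the marking by the Weyl group and a sign, this chamber is the ample cone.
Then $H$ is nef, and the effective roots orthogonal to $H$ are the positive ones.
The irreducible curves among them are therefore the simple roots.

A class with $D^2 = 0$ and $H \cdot D = 1$ would lie in $\Lambda_0$ by Lemma \ref{lemma:small-degree}.
But $H$ takes even values on $\Lambda_0$, so $|H|$ is free by Theorem \ref{thm:sd}.
\end{proof}

\subsection{Two rational curves}

\begin{lemma}\label{lemma:gamma}
The class $\Gamma$ is represented by a smooth rational curve on $T$.
\end{lemma}
\begin{proof}
By Riemann--Roch $\Gamma$ is effective.
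Since $\Gamma^2 < 0$, it has an irreducible component $R$ with $\Gamma \cdot R < 0$, and then $R^2 = -2$.
We show that the effective class $D := \Gamma - R$ is zero.

Every irreducible curve with class in $\Lambda_0$ meets $\Gamma$ non-negatively.
This follows from Lemma \ref{lemma:k3} for curves orthogonal to $H$, and from Lemma \ref{lemma:lambda0} for the others.
So $R \notin \Lambda_0$, and Lemma \ref{lemma:small-degree} gives $H \cdot R \geq 8$.
Hence $H \cdot D \leq 3$, and by the same lemma every component of $D$ lies in $\Lambda_0$.
Expanding $(\Gamma - D)^2 = -2$, we obtain
\[
D^2 = 2\,\Gamma \cdot D \geq 0 .
\]
If $D \neq 0$, the Hodge index theorem gives $H \cdot D > 0$ and $2D^2 \leq (H \cdot D)^2 \leq 9$.
On the other hand, Lemma \ref{lemma:lambda0} gives $\Gamma \cdot D \geq 3$, so $D^2 \geq 6$.
This is a contradiction.
\end{proof}

\begin{lemma}\label{lemma:theta}
The class $A$ is nef, and the irreducible curves orthogonal to it are the $\alpha_i$ with $i \in I \setminus \{j\}$.
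The class $\Theta$ is represented by a smooth rational curve.
\end{lemma}
\begin{proof}
By Lemma \ref{lemma:A}, the class $A$ is positive on every irreducible curve of positive $H$-degree.
The remaining curves are listed in Lemma \ref{lemma:k3}, and this proves the first statement.

As before, $\Theta$ is effective and has a component $R$ with $R^2 = -2$ and $\Theta \cdot R < 0$.
The class $\kappa$ has even product with all of $\Lambda$, and hence so does $\Theta$.
Thus $\Theta \cdot R \leq -2$, and the effective class $D := \Theta - R$ satisfies
\[
D^2 = -4 - 2\,\Theta \cdot R \geq 0 .
\]
Suppose that $D \neq 0$.
Then $H \cdot D > 0$, so $A \cdot D \geq 4$ by Lemma \ref{lemma:A}, and therefore $A \cdot R \leq 2$.
We also have $H \cdot R > 0$, because $\Theta$ is non-negative on $\kappa$ and on the $\alpha_i$.
Now Lemma \ref{lemma:A} gives $\Theta \cdot R \geq 0$, a contradiction.
\end{proof}

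\subsection{The embedding}

Let $T \to S$ be the contraction of the curves $\alpha_i$ with $i \in I \setminus \{j\}$, and let $C \subset S$ be the image of $\alpha_j$.
The curves $\Gamma$, $\Theta$ and $\kappa$ are disjoint from the contracted curves, so we may regard them as curves in the smooth locus of $S$.

\begin{prop}\label{prop:embedding}
The surface $S$ is an anticanonical divisor of a threefold $V$ of type $V_{22}$, with $-K_V|_S = L$.
\end{prop}
\begin{proof}
By Lemmas \ref{lemma:theta} and \ref{lemma:A}, Theorem \ref{thm:sd} applies to $A$.
It embeds $S$ in $\PP^4$ as the intersection of a quadric $Q$ with a cubic.
If $Q$ were singular, it would be covered by planes, and $S$ would be covered by plane cubics.
A component of such a cubic through a very general point would give an irreducible curve $D \subset T$ with $D^2 \geq 0$ and $A \cdot D \leq 3$.
Lemma \ref{lemma:A} excludes this, so $Q$ is smooth and $S \in |{-K_Q}|$.

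The only quadric containing $S$ is $Q$, and $h^0(T,2A - \Theta) = h^0(T,\kappa) = 1$.
So the restriction map $H^0(\OO_{\PP^4}(2)) \to H^0(\OO_\Theta(2A))$ has a kernel of dimension at most $2$.
Its source and target have dimensions $15$ and $13$, so it is surjective.
Let $Q'$, $V'$ and $V$ be given by Theorem \ref{thm:kp}.

We follow $S$ through the link.
By Remark \ref{remark:blowup} it is an anticanonical divisor of $Q'$, and
\[
-K_{Q'}|_S = 3A - \Theta = A + \kappa .
\]
This class has degree $4$ on $\kappa$.
It is positive on all other curves of $S$, since $A$ is ample on $S$.
Thus $S$ contains no flopping curve.
As $S$ has intersection number zero with these curves, it is disjoint from them.
It therefore passes unchanged to an anticanonical divisor of $V'$.

The exceptional divisor of $\tau$ restricts to $2A - \Theta = \kappa$ on $S$.
Hence
\[
\tau^*(-K_V)|_S = A + 2\kappa = L .
\]
This class is again positive on every curve of $S$, because $L \cdot \kappa = 2$.
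So $S$ contains no positive-dimensional fibre of $\tau$.
Such a fibre has anticanonical degree $1$, so it meets $S$ in a scheme of length $1$.
It follows that $\tau|_S$ is a closed embedding, and its image is anticanonical.
\end{proof}

\begin{remark}
The curve $C$ is a line on $V$ which meets $\Gamma$ once.
When $\ell = 6$, the surface $S$ has three singular points, of types $A_1$, $A_2$ and $A_4$, and all of them lie on this line.
\end{remark}

\section{Flops of every length}\label{sec:flops}

\subsection{The weak Fano threefold}

Let $Y$ be the blow-up of $V$ along $\Gamma$, which is a smooth rational curve of degree $9$.
By Remark \ref{remark:blowup}, the surface $S$ is an anticanonical divisor of $Y$ and
\[
-K_Y|_S = L - \Gamma = H .
\]
We therefore write $H = -K_Y$, and we write $L$ for the pullback of $-K_V$.
These classes form a basis of $\Pic Y$.
Computing on $S$, we have $H^3 = 2$, $H^2 L = 13$ and $H L^2 = 22$.

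\begin{thm}\label{thm:weak-fano}
The threefold $Y$ is weak Fano, the system $|{-K_Y}|$ is free, and the anticanonical morphism $f : Y \to \bar Y$ is small.
The curve $C$ is a flopping curve of length $\ell$.
The flop of $f$ defines a Sarkisov link from $V$ to itself.
\end{thm}
\begin{proof}
Since $H^1(\OO_Y) = 0$, every section of $H|_S$ lifts to $Y$.
By Lemma \ref{lemma:k3}, the system $|H|$ is then free, and $h^0(Y,H) = 4$.
As $H^3 = 2$, the threefold $Y$ is weak Fano and its anticanonical model $\bar Y$ is a double cover of $\PP^3$.

Suppose that $f$ contracts a prime divisor $G$.
Then $H^2 G = 0$, so $G \sim c(13H - 2L)$ for a non-zero integer $c$, and
\[
H G^2 = -250c^2 .
\]
Let $S' \in |H|$ be general.
By Bertini's theorem $S'$ is a smooth K3 surface and $G \cap S'$ is reduced.
The components of $G \cap S'$ are $(-2)$-curves contracted by $f$.
Their classes are linearly independent and orthogonal to $H$, so there are at most $19$ of them.
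This gives $HG^2 \geq -38$, a contradiction.
Hence $f$ is small.

Kawamata--Viehweg vanishing gives $H^1(Y,kH) = 0$ for $k \geq 0$.
So the section ring of $(S,H)$ is the quotient of that of $(Y,H)$ by the equation of $S$.
It follows that $\bar S := f(S)$ is a Cartier divisor with $f^{-1}(\bar S) = S$, and that it is the Du Val surface obtained from $T$ by contracting all curves orthogonal to $H$.
By Lemma \ref{lemma:k3}, these curves form two connected configurations, namely $\kappa$ and the diagram $I$.
Thus the fibre of $f$ over $p := f(C)$ is supported on $C$, and $p \in \bar S$ has Dynkin diagram $I$ with marked node $j$.
Lemma \ref{lemma:length} shows that $C$ has length $\ell$.

Finally, let $\iota$ be the involution of $\bar Y$ over $\PP^3$.
For any Weil divisor $D$ on $\bar Y$, the class $D + \iota^*D$ is a multiple of $H$.
So $\iota$ exchanges $f$-ample and $f$-anti-ample classes, and $\iota \circ f : Y \to \bar Y$ is the flop of $f$.
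This gives the link $V \leftarrow Y \dashrightarrow Y \to V$.
\end{proof}

\subsection{The Calabi--Yau double cover}

\begin{thm}\label{thm:cy}
Let $X \to Y$ be the double cover branched along a general member $B \in |2H|$.
Then $X$ is a simply connected Calabi--Yau threefold with $h^{1,1} = 2$ and $h^{2,1} = 24$.
It has an extremal flopping contraction with a curve of length $\ell$.
\end{thm}
\begin{proof}
The divisor $B$ is smooth, so $X$ is smooth, and $K_X$ is the pullback of $K_Y + H = 0$.
Moreover $B$ is the pullback of a divisor on $\bar Y$ which avoids the images of the contracted curves.
Let $\bar X \to \bar Y$ be the corresponding double cover.
It is \'etale over these points, and $X = Y \times_{\bar Y} \bar X$.
Hence $X \to \bar X$ is a flopping contraction, and the preimage of $C$ consists of two disjoint flopping curves of length $\ell$.

Let $Y^\circ \subset Y$ be the complement of the contracted curves.
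Let $M$ be the total space of $\OO(H)$ over $Y^\circ$, with tautological section $u$.
The sections
\[
u^2, \qquad u \cdot H^0(Y,H), \qquad H^0(Y,2H)
\]
define a morphism with finite fibres from the smooth fourfold $M$ to a projective space.
After completing the square, the preimage of a general hyperplane is the part $X^\circ$ of $X$ lying over $Y^\circ$, for a general $B$.
We use the Lefschetz theorem of Goresky--MacPherson \cite[Part II, \S 1.2]{GM}: for a quasi-finite morphism from a smooth connected $n$-fold to projective space, the inclusion of the preimage of a general hyperplane is an isomorphism on $\pi_i$ for $i < n-1$.
It shows that $X^\circ \to Y^\circ$ is an isomorphism on $\pi_1$ and $\pi_2$.
Removing curves from a smooth threefold changes neither group, and $Y$ is simply connected.
So $X$ is simply connected and $H_2(X,\ZZ) \cong H_2(Y,\ZZ) \cong \ZZ^2$.
By Serre duality $h^2(\OO_X) = h^1(\OO_X) = 0$.
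Hence $X$ has Picard number $h^{1,1} = 2$, and $X \to \bar X$ is extremal.

For the Euler characteristic, we have $\chi(Y) = \chi(V) + \chi(\Gamma) = 6$.
Riemann--Roch gives $H \cdot c_2(Y) = 24$, so by adjunction
\[
\chi(B) = 2H \cdot (c_2(Y) + 2H^2) = 56 .
\]
Therefore $\chi(X) = 2\chi(Y) - \chi(B) = -44$, and $h^{2,1} = 24$.
\end{proof}

\section{Uniqueness in length 6}\label{sec:unique}

In this section $Y$ is any weak Fano threefold of Picard number $2$ such that $H := -K_Y$ is free and the anticanonical morphism $f : Y \to \bar Y$ is small.
We assume that $C$ is a flopping curve of length $6$, and put $p = f(C)$.
The plan is to recover a K3 surface containing $E_8$, and then to compare its lattice with Mori's list of extremal contractions.

\subsection{An anticanonical section through the curve}

\begin{lemma}\label{lemma:elephant}
Let $\bar S$ be a general member of $|{-K_{\bar Y}}|$ through $p$.
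Then $\bar S$ is smooth away from $p$ and has an $E_8$ singularity at $p$, in which $C$ marks the node $\alpha_4$.
\end{lemma}
\begin{proof}
The node $\alpha_4$ of $E_8$ is the only node of an ADE diagram with coefficient $6$ in the highest root.
By Lemma \ref{lemma:length}, it is therefore enough to show that $\bar S$ is Du Val at $p$ and smooth elsewhere.
The singularities of $\bar Y$ are Gorenstein and terminal, hence isolated and compound Du Val \cite{Reid}.
So the claim holds if $-K_{\bar Y}$ is very ample.
Otherwise $|{-K_{\bar Y}}|$ defines a double cover $\bar Y \to W$ of a threefold of minimal degree \cite{PCS}.
Such a threefold is $\PP^3$, a smooth quadric, the cone over the Veronese surface, or a possibly singular scroll of degree at least $2$.

We first exclude the scrolls.
The planes of the scroll give a pencil $|F|$ on $Y$ with no fixed component and with $H^2F = 2$.
The class $F$ is not proportional to $H$, since otherwise $F^3 = 8/(H^3)^2$, which is not an integer for $H^3 \geq 4$.
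The two sides of a flop are locally analytically isomorphic along each fibre \cite{Kol}, so for this step we may replace $Y$ by its flop and assume that $F \cdot C > 0$.
The curves in the other extremal ray sweep out at least a divisor \cite{Mori}, so $F$ is nef.
Two general members of $|H|$ containing $C$ meet in an effective curve which contains the fibre over $p$.
Hence $H^2F \geq 6\,F \cdot C \geq 6$, a contradiction.

In the Veronese case $-K_{\bar Y} \sim 2D$ for a Weil divisor $D$ with $D^3 = 1$.
This divisor is Cartier, because $\bar Y$ is Gorenstein and terminal.
The preimage of the vertex is cut out by three members of $|D|$, so it is a smooth point.
Thus in all remaining cases $p$ lies over a smooth point of $W$.
It is a ramification point, so it is the only base point of the anticanonical divisors through $p$, and $\bar S$ is smooth elsewhere.

Near $p$ we can write $\bar Y = \{x^2 = \varphi(y,z,w)\}$, and $\bar S$ is cut out by a function of $y,z,w$ with general linear part.
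Terminality gives $\ord \varphi \leq 3$.
If $\ord \varphi = 2$, or if the cubic part of $\varphi$ is not a cube, then $\bar S$ is of type $A$ or $D$.
Otherwise, after a change of coordinates on $W$, the function $\varphi$ is a unit times
\[
y^3 + y\,a(z,w) + b(z,w).
\]
If $\ord a \geq 4$ and $\ord b \geq 6$, the blow-up with weights $(3,2,1,1)$ contradicts terminality.
So $\ord a \leq 3$ or $\ord b \leq 5$, and $\bar S$ is of type $E$.
In every case $\bar S$ is Du Val.
\end{proof}

Put $S = f^{-1}(\bar S)$, and let $T$ be its minimal resolution.
This is a K3 surface whose Picard lattice contains a copy of $E_8$ orthogonal to $H$.

\begin{lemma}\label{lemma:inequalities}
Let $D \in \Pic Y$ and $m = D \cdot C$.
Then
\begin{equation}\label{eq:hodge}
\frac{(H^2D)^2}{H^3} - HD^2 \geq 30m^2 .
\end{equation}
If $D$ is nef, then also
\begin{equation}\label{eq:nef}
H^2D \geq 10m .
\end{equation}
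\end{lemma}
\begin{proof}
On $T$ we have $D \cdot \alpha_i = m\delta_{i4}$, so the projection of $D$ to $E_8$ is $m\varpi_4$.
The orthogonal complement of $\ZZ H \oplus E_8$ is negative definite, and with \eqref{eq:weights} this gives \eqref{eq:hodge}.
The class $H + \varpi_1$ has square $H^3 - 4 \geq -2$ and positive $H$-degree, so it is effective.
Its product with $D$ is $H^2D - 10m$, which gives \eqref{eq:nef}.
\end{proof}

\subsection{The second extremal contraction}

Let $\sigma : Y \to Z$ be the contraction of the $K_Y$-negative extremal ray, and let $L$ be the pullback of the ample generator of $\Pic Z$.
Then $L$ is nef and $L \cdot C \geq 1$.
Put $\lambda := H^2L$, so that $\lambda \geq 10\,L \cdot C$ by \eqref{eq:nef}.
We use Mori's description of $\sigma$ \cite{Mori}, together with the following part of the classification in \cite{IP}: a Fano threefold of Picard number $1$ and index $r = 1,2,3,4$ has anticanonical degree at most $22, 40, 54, 64$ respectively.

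\begin{prop}\label{prop:cases}
We have $H^3 = 2$ and $L \cdot C = 1$.
The map $\sigma$ is the blow-up of a smooth curve $\Gamma$, say of genus $\gamma$ and $L$-degree $d$, and one of the following holds.
\begin{enumerate}[(a)]
\item $Z$ is a Fano threefold of index $2$ with $L^3 = 5$, and $\lambda \in \{10,11\}$ and $d = 20 - \lambda$.
\item $Z$ is a prime Fano threefold of genus $9 \leq g \leq 12$, and $\lambda = g + 1 - \gamma$ and $d = 2g - 2 - \lambda$.
\end{enumerate}
\end{prop}
\begin{proof}
If $\sigma$ is a del Pezzo fibration, then $\lambda$ is the degree of a fibre, which is at most $9$.
This is impossible.

If $\sigma$ is a conic bundle, then $Z = \PP^2$, and $HL^2 = 2$ and $\lambda = 12 - \deg \Delta$, where $\Delta$ is the discriminant.
So $L \cdot C = 1$ and $\deg \Delta \leq 2$.
The discriminant of an extremal conic bundle over $\PP^2$ is empty or has degree at least $3$, so $Y$ is a projective bundle.
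Write $H = 2\xi + kL$ with $\xi$ tautological.
Since $H \cdot C = 0$, the integer $k$ is even, and so $H^3 \geq 8$.
For $D = L$ the left side of \eqref{eq:hodge} is then at most $16$, a contradiction.

If $\sigma$ contracts a divisor $E$ to a point, then $H^2E \in \{1,2,4\}$ and $HE^2 = -2$.
For $D = E$ the left side of \eqref{eq:hodge} is at most $10$, while $E \cdot C \neq 0$.
This is again a contradiction.

Hence $\sigma$ is the blow-up of a smooth curve on a Fano threefold $Z$ of Picard number $1$.
Let $r$ be its index, let $e = (-K_Z)^3$, and let $E$ be the exceptional divisor.
We have $H + E = rL$, so $E \cdot C \geq r$.
From $HE^2 = 2\gamma - 2$ and $H(H+E)^2 = e$ we obtain
\[
0 \leq 2H^2E = e - H^3 + 2 - 2\gamma .
\]
If $H^3 \geq 4$, then \eqref{eq:hodge} for $D = E$ gives $(e-2)^2/16 + 2 \geq 30r^2$.
For $r = 1,2,3,4$ the left side is at most $27, 93, 171, 243$, so this fails.
As $H^3$ is even, we conclude that $H^3 = 2$, and then
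\[
\lambda = \frac{e/2 + 2 - \gamma}{r} = \frac{e}{r} - d .
\]
In particular $\lambda \leq 13$, so $L \cdot C = 1$.
The inequality $\lambda \geq 10$ excludes $r = 3$ and $r = 4$.
It forces $e = 8L^3 = 40$ when $r = 2$, and $g \geq 9$ when $r = 1$.
\end{proof}

\begin{thm}\label{thm:unique}
The threefold $Z$ is a $V_{22}$, and $\Gamma$ is a smooth rational curve of degree $9$.
\end{thm}
\begin{proof}
Suppose that we are in case (a) of Proposition \ref{prop:cases}, so that $E = 2L - H$ and $d \geq 9$.
We claim that $S$ contains no fibre of $E \to \Gamma$.
The system $|H|$ maps $Y$ to $\PP^3$ and sends these fibres to lines.
The surface $S$ is the preimage of a general plane through the image $q$ of $C$, and the preimage of $q$ is supported on $C$.
Since $0 < L \cdot C < d$, the curve $C$ is not contained in $E$.
So only finitely many of the lines pass through $q$, and each of the others lies in only one plane through $q$.
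The planes through $q$ containing one of the lines thus form a family of dimension at most $1$, which proves the claim.

An irreducible curve on $T$ with negative $E$-degree maps onto a curve in $E$.
By the claim it dominates $\Gamma$, and so has $L$-degree at least $9$.
Consequently every effective class $R$ on $T$ with $L \cdot R < 9$ satisfies $E \cdot R \geq 0$.
Now let $\alpha$ be a root of $E_8$ in which $\alpha_4$ has coefficient $5$.
Using $L^2 = 10$ on $T$, we compute the following table.
\begin{center}
\begin{tabular}{|c|c||c|c|c|c|}
\hline
$\lambda$ & $R$ & $R^2$ & $H \cdot R$ & $L \cdot R$ & $E \cdot R$\\
\hline
$10$ & $H + \varpi_1$ & $-2$ & $2$ & $0$ & $-2$\\
$11$ & $L - H + \alpha$ & $-2$ & $9$ & $4$ & $-1$\\
\hline
\end{tabular}
\end{center}
In both rows $R$ is effective by Riemann--Roch.
This excludes case (a).

In case (b) the class $-K_Z$ is very ample \cite{IP}.
We first note that every smooth curve $B$ cut out on $Z$ by two hyperplanes has Clifford index $\lfloor (g-1)/2 \rfloor$.
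By Green--Lazarsfeld \cite{GL}, all smooth curves in a linear system on a K3 surface have the same Clifford index.
If it is less than $\lfloor (g-1)/2 \rfloor$, it is computed by a line bundle on the surface.
By Bertini's theorem $B$ lies on a smooth hyperplane section $S_1$.
A very general hyperplane section $S_2$ has Picard group $\ZZ L$ \cite{Moi}, so the curve $S_1 \cap S_2$ has Clifford index $\lfloor (g-1)/2 \rfloor$.
Applying constancy on $S_1$, so does $B$.

The surface $\sigma(S)$ is a hyperplane section of $Z$ with multiplicity $1$ along $\Gamma$, so its singularities are isolated.
Take $B$ to be a general hyperplane section of it, which we identify with a member of $|L|$ on $T$.
The class $F := H + \varpi_8$ has $F^2 = 0$ and $H \cdot F = 2$, so $h^0(T,F) \geq 2$.
Also
\[
L \cdot F = \lambda - 6 = g - 5 - \gamma .
\]
This is less than $2g-2$, so $F - L$ is not effective and $h^0(B,F) \geq 2$.
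By Riemann--Roch $h^1(B,F) \geq 2$ as well.
Hence $F|_B$ contributes to the Clifford index, and
\[
\left\lfloor \frac{g-1}{2} \right\rfloor \leq g - 7 - \gamma .
\]
For $g \leq 12$ the only solution is $g = 12$ and $\gamma = 0$.
Then $\lambda = 13$ and $d = 9$.
\end{proof}

\appendix

\section{Lattice estimates}\label{app}

The notation is that of Section \ref{sec:k3}, and only the definition of $\Lambda$ is used.
For $\eta \in \ZZ\kappa \oplus E_8$ we write $|\eta|^2 = -\eta^2$.
Since $j \in \{4,5\}$, we have $|\varpi_j|^2 \leq 30$, and $|\varpi_j \cdot \alpha| \leq 6$ for every root $\alpha$ of $E_8$.

\begin{lemma}\label{lemma:small-degree}
If $D \in \Lambda$ satisfies $D^2 \geq -2$ and $0 \leq H \cdot D \leq 7$, then $D \in \Lambda_0$.
\end{lemma}
\begin{proof}
Let $b$ be the coefficient of $L$ in $D$.
By \eqref{eq:decomposition},
\[
-4 \leq 2D^2 \leq (H \cdot D)^2 - 61b^2 \leq 49 - 61b^2 ,
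\]
so $b = 0$.
\end{proof}

\begin{lemma}\label{lemma:lambda0}
Let $D \in \Lambda_0$ with $H \cdot D > 0$.
\begin{enumerate}[(i)]
\item If $D^2 \geq 0$, then $\Gamma \cdot D \geq 3$ and $A \cdot D \geq 7$.
\item If $D^2 = -2$, then $\Gamma \cdot D \geq 0$ and $A \cdot D \geq 1$.
If moreover $A \cdot D \leq 2$, then $\Theta \cdot D \geq 0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $D = aH + \eta$ with $a \geq 1$, where $\eta = c\kappa + \epsilon$ and $\epsilon \in E_8$.
Then $|\eta|^2 = 2a^2 - D^2$, and by \eqref{eq:decomposition},
\[
\Gamma \cdot D = 11a + (\varpi_j - \kappa) \cdot \eta, \qquad A \cdot D = 13a + (\varpi_j - 3\kappa) \cdot \eta .
\]
Here $|\varpi_j - \kappa|^2 \leq 32$ and $|\varpi_j - 3\kappa|^2 \leq 48$.
The Cauchy--Schwarz inequality gives
\begin{align*}
& \Gamma \cdot D \geq 3a, && A \cdot D \geq (13 - \sqrt{96})\,a && \text{if } D^2 \geq 0, \\
& \Gamma \cdot D \geq 11a - 8\sqrt{a^2+1} > -1, && A \cdot D \geq 13a - \sqrt{96(a^2+1)} && \text{if } D^2 = -2 .
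\end{align*}
This proves the claims about $\Gamma$.
For $a \geq 2$ the two lower bounds for $A \cdot D$ exceed $6$ and $4$ respectively, which proves the other claims in this range.

Now let $a = 1$, so that $A \cdot D = 13 + 6c + \varpi_j \cdot \epsilon$.
If $D^2 \geq 0$, then $\eta$ is zero or a root, and $A \cdot D \geq 7$.
If $D^2 = -2$, then $2c^2 + |\epsilon|^2 = 4$.
When $c = 0$ we have $|\varpi_j \cdot \epsilon| \leq \sqrt{120} < 11$, so $A \cdot D \geq 3$.
When $c = \pm 1$ the vector $\epsilon$ is a root, so $A \cdot D \geq 1$ and $\Theta \cdot D = 2A \cdot D + 2c \geq 0$.
\end{proof}

\begin{lemma}\label{lemma:A}
Let $D \in \Lambda$ with $H \cdot D > 0$.
\begin{enumerate}[(i)]
\item If $D^2 \geq 0$, then $A \cdot D \geq 4$.
\item If $D^2 = -2$, then $A \cdot D \geq 1$.
If moreover $A \cdot D \leq 2$, then $\Theta \cdot D \geq 0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $x = H \cdot D$ and $y = A \cdot D$.
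We may assume either that $D^2 \geq 0$ and $y \leq 3$, or that $D^2 = -2$ and $y \leq 2$.
By the previous two lemmas it is enough to show that $x \leq 7$.

The span of $H$ and $A$ has Gram determinant $-157$, and its orthogonal complement is negative definite.
Projecting $D$ to this span gives
\[
3x^2 - 13xy + y^2 \leq -\tfrac{157}{2}D^2 .
\]
If $y \leq 0$, then $3x^2 \leq 157$ and we are done.
So let $y \geq 1$.
For $x \geq 13$ the left side is positive when $y \leq 3$, and is greater than $157$ when $y \leq 2$.
Hence $x \leq 12$.

Suppose that $8 \leq x \leq 12$, and put $D' = A - D$.
Then $1 \leq H \cdot D' \leq 5$ and $D'^2 = 6 - 2y + D^2 \geq 0$.
So $D' \in \Lambda_0$ by Lemma \ref{lemma:small-degree}, and $A \cdot D' \geq 7$ by Lemma \ref{lemma:lambda0}.
This contradicts $A \cdot D' = 6 - y$.
\end{proof}

\end{document}
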